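\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}

\centerline{\bf SURGERY AND $S$, $T$ MATRICES FOR QUANTUM $gl(m|n)$.}
\centerline{\bf APPLICATION TO HENNINGS INVARIANTS}
\centerline{\bf OF 3-MANIFOLDS IN ARBITRARY RANK}

\bigskip\bigskip

{\bf Abstract}: Rozansky and Saleur found that the $U(1,1)$ invariant of a Seifert manifold $M$, divided by that of $S^3$, is the order of $H_1(M)$. We determine the corresponding quantity, the Hennings invariant, for every $gl(m|n)$, every root of unity of odd order $\ell\geq3$ and every closed oriented 3-manifold. It equals $|H_1(M)|^D$ times the semisimple invariant of $gl(r)$, where $r$ is the residue of $m-n$ modulo $\ell$ and the integer $D$ is explicit. For $gl(n|n)$ it is $|H_1(M)|^{n^2}$. Wilson lines are allowed throughout.

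The same method applies to every simple Lie algebra, for odd $\ell$ not smaller than the Coxeter number (and prime to 3 for $G_2$). The Hennings invariant is then the Witten Reshetikhin Turaev invariant times $|H_1(M)|^D$, with $D$ the number of positive roots. This proves a prediction of Chen, Kuppum and Srinivasan, which was known for $sl_2$ and for integral homology spheres.

On the torus, the modular group representation generated by Wilson lines is, modulo null states, the tensor product of a Verlinde representation with the $D$th symmetric power of ${\mathbb C}^2$. Its $T$ matrix has Jordan blocks of size $D+1$.

\end{titlepage}

\section{Introduction}

Our first aim is to extend to all the supergroups $U(m,n)$ the surgery computations made by Rozansky and Saleur for $U(1,1)$ \cite{RS93}. In that theory the partition function of $S^3$ diverges. After regularizing it by a small charge, they obtained for Seifert manifolds
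\begin{equation}
{\cal Z}(M)/{\cal Z}(S^3)\propto\cO(M),\label{eq:RS}
\end{equation}
where $\cO(M)$ is the order of $H_1(M;{\mathbb Z})$, or zero if this group is infinite. They expected (\ref{eq:RS}) to hold for every $M$, and the main features of their model to persist for larger supergroups. The case $U(1,1)$ has since been understood through Reidemeister torsion \cite{RS94,M15}, through Hopf algebras \cite{K03,AGPS18}, and as a full topological field theory \cite{GY22}. For larger supergroups 3-manifold invariants have been constructed \cite{Ha18,AGP20}, but we know of no analogue of (\ref{eq:RS}).

The rigorous counterpart of the ratio in (\ref{eq:RS}) is the Hennings invariant $Z(M)$ of the small quantum group \cite{H96,KR95}, and we take it as our definition. The deformation parameter is a root of unity of odd order $\ell\geq3$, which corresponds to the level $k=\ell/2$ of \cite{RS93}. Let $m+n\geq2$ and write $m-n=a\ell+r$ with $0\leq r<\ell$. We shall prove that for every closed connected oriented 3-manifold
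\begin{equation}
Z_{gl(m|n)}(M)=\cO(M)^{D}\,\tau_{gl(r)}(M),\qquad
D=\frac{m^2+n^2-\ell a^2-2ar-r}{2}.\label{eq:mainA}
\end{equation}
Here $\tau_{gl(r)}$ is the semisimple Witten Reshetikhin Turaev (WRT) invariant \cite{W89,RT91} built on the Young diagrams with at most $r$ rows and $\ell-r$ columns, and $\tau_{gl(0)}=1$. Formula (\ref{eq:RS}) is the case $m=n=1$.

Our second aim is to settle the same question for ordinary Lie algebras. For $sl_2$ the relation $Z=\cO\,\tau$ was found by Kerler for lens spaces \cite{K96}. It was proved in general by Chen, Kuppum and Srinivasan \cite{CKS09}, and extended to even orders in \cite{CYZ12}. It is predicted in \cite[Remark 1.2]{CKS09} that the relation survives in higher rank with some power of $\cO$. The proof for $sl_2$ uses a complete description of the center of the small quantum group. In higher rank Cheong, Doser, Gray and Sawin \cite{CDGS17} showed that $Z=\tau$ on integral homology spheres, and pointed out that nilpotent central elements might make the general relation complicated. We shall prove that for a simple Lie algebra $\mathfrak g$
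\begin{equation}
Z_{\mathfrak g}(M)=\cO(M)^{D}\,\tau_{\mathfrak g}(M),\qquad D=\mbox{number of positive roots}.\label{eq:mainB}
\end{equation}
Here $\ell$ is at least the Coxeter number, and prime to 3 for $G_2$. The invariant $\tau_{\mathfrak g}$ is the WRT invariant with colors in the root lattice \cite{Le03}, which is the $SO(3)$ invariant when ${\mathfrak g}=sl_2$.

The proof needs no description of the center. In the spirit of \cite{RS93} we turn on a small abelian flat connection around one surgery component. The Hennings functional then becomes a finite sum of traces whose coefficients have poles of order at most $D$. The holonomy along the component supplies a zero of order $D$, so that only the leading poles survive. Several tools are borrowed. The sums of traces are the Kirby colors of \cite{CGP14}, which were compared with WRT invariants for $sl_2$ in \cite{CGP15}. Their relation with integrals, and the separation of the Cartan part of the universal link invariant, are found in \cite{BBG21,DGP20,Ha18,GHP20}. Converting one component at a time is the strategy of \cite{CKS09}. What is new is the residue formula (\ref{eq:residue}), which holds in any rank and with nonzero linking numbers, and the identification of the residue in section 4.

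Section 2 fixes notation and studies the characters of Verma modules. The regularization is carried out in section 3, and its outcome is identified in section 4. Section 5 proves (\ref{eq:mainA}) and (\ref{eq:mainB}), with Wilson lines included. The $S$ and $T$ matrices are treated in section 6, and section 7 lists what is left open. Two appendices prove the algebraic properties of the integral in the form in which we use them.

\section{Representations and characters}

\subsection{Reminder}

Let $q$ be a primitive root of unity of odd order $\ell\geq3$. We fix a logarithm of $q$ and write $\{x\}=q^x-q^{-x}$. Each theory is described by a lattice $\Lambda$ with a nondegenerate integral scalar product. It contains simple roots $\alpha_i$, a set $\Phi_0$ of even positive roots and a set $\Phi_1$ of odd ones. We consider two cases.

\smallskip
(A) For $gl(m|n)$, $\Lambda$ has an orthogonal basis $\epsilon_1,\ldots,\epsilon_{m+n}$, with $\epsilon_i^2=1$ for $i\leq m$ and $\epsilon_i^2=-1$ otherwise. The positive roots are $\epsilon_i-\epsilon_j$ with $i<j$, and they are odd when $i\leq m<j$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$.

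\smallskip
(B) For a simple Lie algebra, $\Lambda$ is the root lattice, short roots have square 2, and $\Phi_1$ is empty. We assume that $\ell$ is at least the Coxeter number, and prime to 3 for $G_2$.

\smallskip
Put $\h=\Lambda\otimes{\mathbb C}$ and let $\Lambda^*\supset\Lambda$ be the dual lattice. The Hopf superalgebra $U$ is generated by grouplike elements $K_\gamma$ ($\gamma\in\Lambda^*$, $K_\gamma K_{\gamma'}=K_{\gamma+\gamma'}$) and by $E_i,F_i$. The latter have degrees $\alpha_i,-\alpha_i$ and the parity $|i|$ of $\alpha_i$. Conjugation by $K_\gamma$ multiplies an element of degree $\beta$ by $q^{\gamma\cdot\beta}$, and with graded brackets
\[
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{\{1\}},
\]
\[
\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i .
\]
The antipode is denoted by $s$. The algebras $U^+$ and $U^-$ generated by the $E_i$ and the $F_i$ are taken modulo the radical of their standard pairing, so they are Nichols algebras. This imposes the Serre relations and the nilpotency of the root vectors.

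A weight module is a finite dimensional supermodule, graded by $\h$ compatibly with degrees, on which $K_\gamma=q^{\gamma\cdot H}$. Here $H$ is the $\h$ valued operator that measures the weight. The module is integral if its weights lie in $\Lambda$. We use the following standard facts.

\smallskip
(i) Multiplication identifies $U$ with $U^+\otimes U^-\otimes{\mathbb C}[\Lambda^*]$. Weight modules are braided by $R=q^{H\otimes H}\Theta$, where $\Theta=1\otimes1+\cdots\in U^+\otimes U^-$ is the canonical element of the pairing \cite{L93,Y94,He10}.

\smallskip
(ii) $U^\pm$ has a basis of ordered monomials in root vectors, one for each positive root. The exponents run from $0$ to $\ell-1$ for even roots and from $0$ to $1$ for odd roots \cite{L90,AA17}. The components of top degree are therefore lines ${\mathbb C}\E$ and ${\mathbb C}\F$, of degrees $\pm\sigma$, where
\[
\sigma=(\ell-1)\sum_{\beta\in\Phi_0}\beta+\sum_{\beta\in\Phi_1}\beta .
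\]

(iii) Every nonzero left ideal of $U^-$ contains $\F$. This is Poincar\'e duality for finite dimensional Nichols algebras \cite{AG99}.

\smallskip
Let $2\rho=\sum_{\Phi_0}\beta-\sum_{\Phi_1}\beta$ and set $\varrho=-\sigma/2$. Then $2\varrho\equiv2\rho$ modulo $\ell\Lambda$, so that
\begin{equation}
2\varrho\cdot\alpha_i\equiv\alpha_i^2 \pmod\ell .\label{eq:rho}
\end{equation}
Hence $s^2$ is conjugation by $g=K_{2\varrho}$. The quantum trace is $\qtr_X(x)=\Str_X(gx)$. It depends only on the composition factors of $X$, and we extend it linearly to formal combinations of modules.

For $\mu\in\h$ let $u_\mu$ be the quotient of $U$ by the central relations $K_\gamma^\ell=q^{\ell\gamma\cdot\mu}$. Its Cartan part is the algebra of $\ell\Lambda$ periodic functions of $H\in\mu+\Lambda$. This has a basis of projectors $\pi_{\mu+\gamma}$, $\gamma\in\Lambda/\ell\Lambda$. Multiplying them by fixed bases of $U^+$ and $U^-$, we identify all the $u_\mu$ with one vector space, on which the product depends continuously on $\mu$. The small quantum group is $u=u_0$. In case (B) it is the usual one, generated by $E_i,F_i,K_{\alpha_i}$, whenever $\ell$ is prime to the determinant of the Cartan matrix.

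\subsection{Verma modules}

For $\nu\in\h$ let $V_\nu$ be the Verma module of $U$ with an even highest vector $v$ of weight $\nu-\varrho$. It is free of rank one over $U^-$, and its lowest weight is $\nu+\varrho$. By (ii)
\begin{equation}
\Str_{V_\nu}q^{2y\cdot H}=q^{2y\cdot\nu}P(y),\qquad
P(y)=\prod_{\beta\in\Phi_0}\frac{\{\ell\beta\cdot y\}}{\{\beta\cdot y\}}\prod_{\beta\in\Phi_1}\{\beta\cdot y\}.\label{eq:char}
\end{equation}
The function $P$ is entire, and $P(-y)=(-1)^{|\Phi_1|}P(y)$.

An operator of degree zero on $V_\nu$ that commutes with $U$ is a scalar, which can be read on $v$. Two examples are the positive twist $\theta$ and the meridian $C_X=(\id\otimes\qtr_X)(R_{21}R_{12})$. Only the term $1\otimes1$ of $\Theta$ contributes to them on $v$, so that on $V_\nu$
\begin{equation}
\theta=q^{\nu^2-\varrho^2},\qquad C_X=\Str_Xq^{2\nu\cdot H}.\label{eq:eigen}
\end{equation}

\subsection{Central characters}

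Let $\Gamma$ be a set of representatives of $(\varrho+\Lambda)/\ell\Lambda$, and let $\cC$ be the algebra of central elements of degree zero in $u$. For $\nu\in\varrho+\Lambda$ an element $z\in\cC$ acts on $V_\nu$ by a scalar $\chi_\nu(z)$, which depends on $\nu$ modulo $\ell\Lambda$. Up to parity, every simple $u$ module is a quotient of such a $V_\nu$. This has two consequences. For integral $X$, the restriction of $\qtr_X$ to $\cC$ is a linear combination of the $\chi_\nu$. Also $\theta^\ell$ acts as 1 on every simple $u$ module, because $\nu^2-\varrho^2$ is an integer.

Some of the $\chi_\nu$ coincide. Let $\alpha=\alpha_i$ be an even simple root, so that $\alpha\cdot\varrho=(1-\ell)\alpha^2/2$. Summing a geometric series shows that $E_iF_i^jv$ is proportional to $\{\alpha\cdot\nu-j\alpha^2/2\}F_i^{j-1}v$. Choose $0\leq j<\ell$ congruent to $2\alpha\cdot\nu/\alpha^2$. Then $F_i^jv$ is a nonzero highest vector, and $\chi_{\nu-j\alpha}=\chi_\nu$. Thus
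\begin{equation}
\chi_{w\nu}=\chi_\nu\label{eq:weyl}
\end{equation}
for all $w$ in the Weyl group ${\cal W}$ of the even part.

In case (A) we describe $\nu$ modulo $\ell\Lambda$ by the $\ell$th roots of unity $x_i=q^{2\epsilon_i\cdot\nu}$. If $x_m=x_{m+1}$, the vector $F_mv$ is a highest vector by (\ref{eq:rho}). So $\chi_\nu$ is unchanged when $x_m$ and $x_{m+1}$ are both multiplied by $q^{-2}$. For each $\ell$th root of unity $\zeta$ put
\[
m_\zeta=\#\{i\leq m:x_i=\zeta\},\qquad n_\zeta=\#\{i>m:x_i=\zeta\},\qquad c_\zeta=m_\zeta-n_\zeta .
\]
We call $c=(c_\zeta)$ the core of $\nu$. By (\ref{eq:weyl}), any pair $x_i=x_j$ with $i\leq m<j$ can be brought to the positions $m,m+1$, where it can be given any common value. Therefore {\em $\chi_\nu$ depends only on the core of $\nu$}.

\subsection{Zeros of the character}

Fix $\xi\in\h$ not orthogonal to any root. For $\nu\in\varrho+\Lambda$ write
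\begin{equation}
P(\nu+\varepsilon\xi)=p_\nu\,\varepsilon^{o(\nu)}+\mbox{higher powers of }\varepsilon,\qquad p_\nu\neq0 .\label{eq:order}
\end{equation}
Each numerator $\{\ell\beta\cdot y\}$ in (\ref{eq:char}) has a simple zero at $\nu$, so
\[
o(\nu)=\#\{\beta\in\Phi_0:q^{2\beta\cdot\nu}\neq1\}+\#\{\beta\in\Phi_1:q^{2\beta\cdot\nu}=1\}.
\]
We claim that the order is largest at $\varrho$:
\begin{equation}
o(\nu)\leq o(\varrho)=D,\label{eq:max}
\end{equation}
with $D$ as in (\ref{eq:mainA}) or (\ref{eq:mainB}).

In case (B) the integers $2\beta\cdot\rho/\beta^2$ are positive and smaller than the Coxeter number, and $\beta^2$ is prime to $\ell$. So every positive root contributes to $o(\varrho)$, and (\ref{eq:max}) follows.

In case (A) we count pairs:
\[
o(\nu)=\binom m2+\binom n2+\sum_\zeta\left[m_\zeta n_\zeta-\binom{m_\zeta}2-\binom{n_\zeta}2\right]
=\frac12\Big(m^2+n^2-\sum_\zeta c_\zeta^2\Big).
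\]
The $\ell$ integers $c_\zeta$ have sum $a\ell+r$. The sum of their squares is smallest when $r$ of them equal $a+1$ and the others equal $a$, and then $o(\nu)=D$. For $\nu=\varrho$ we have $x_i=q^{m-n+1-2i}$ for $i\leq m$, and $x_{m+j}=q^{-m-n-1+2j}$. After cancellation there remain $|m-n|$ successive terms of a geometric progression of ratio $q^2$, all counted with the same sign. The $c_\zeta$ then differ by at most one, which proves (\ref{eq:max}).

\section{The integral and its regularization}

\subsection{The integral as a sum of traces}

Define a linear form $t_\mu$ on $u_\mu$ by $t_\mu(\E\F\pi_{\mu+\gamma})=1$ for all $\gamma$, and $t_\mu(b^+b^-\pi_{\mu+\gamma})=0$ for homogeneous $b^\pm\in U^\pm$ that are not both of top degree. Under our identification of the $u_\mu$ this form does not depend on $\mu$. We show in appendix 1 that $t_\mu$ vanishes on graded commutators and that, with a suitable normalization of $\E$,
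\begin{equation}
t_\mu=\sum_{\nu\in\Gamma}\frac{\Str_{V_{\nu+\mu}}}{P(\nu+\mu)}\label{eq:traces}
\end{equation}
whenever no denominator vanishes. We set $\int_\mu x=t_\mu(gx)$ and $\int=\int_0$. The terms of (\ref{eq:traces}) have poles at $\mu=0$, although their sum is regular. For $gl(1|1)$ the coefficients $1/P$ are, up to a constant, the inverse sines that cause the divergences in \cite{RS93}.

\subsection{Links and the Hennings invariant}

Let $L$ be a framed oriented link in $S^3$ with $p$ components and linking matrix $B$. Let $W$ be a disjoint framed oriented link colored by integral weight modules, or by linear combinations of them. We call its components Wilson lines. Present $L$ as the closure, on the right, of a string link with $p$ upward strands, and keep $W$ closed. Place $R^{\pm1}$ at the crossings and $g^{\pm1}$ at the extrema in the usual way, and take the traces along $W$. The result is an operator $J$ of total degree zero on any product of $p$ weight modules, and it commutes with the diagonal action of $U$.

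The factors $q^{\pm H\otimes H}$ can be slid to the tops of the strands. Passing a homogeneous element of $U$ produces only a scalar and some $K_\gamma$. The Cartan factor at a crossing with $W$ is itself some $K_\gamma$, because the weights on $W$ are in $\Lambda$. Collecting the signs of the crossings we get
\begin{equation}
J=q^{Q(H)}N,\qquad Q(H)=\sum_{j,k=1}^pB_{jk}\,H_j\cdot H_k,\qquad N\in U^{\otimes p}.\label{eq:J}
\end{equation}
On $\Lambda^p$ the function $q^Q$ is periodic, so (\ref{eq:J}) defines an element $J_0\in u^{\otimes p}$. Put
\[
\langle L;W\rangle=\Big(\int\otimes\cdots\otimes\int\Big)J_0 .
\]
When $L$ is empty this is the ordinary quantum invariant of $W$, which we write $\langle W\rangle$. Appendix 2 checks the hypotheses of Hennings' construction. Thus $\langle L;W\rangle$ is invariant under isotopy and under sliding any component over a component of $L$, and $\int\theta^{\pm1}\neq0$. If surgery on $L$ gives $M$, and $B$ has $b_+$ positive and $b_-$ negative eigenvalues, the Hennings invariant is
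\begin{equation}
Z(M,W)=\frac{\langle L;W\rangle}{(\int\theta)^{b_+}(\int\theta^{-1})^{b_-}}.\label{eq:Z}
\end{equation}

\subsection{Turning on a flat connection}

Suppose for the rest of this section that $B$ is positive definite. Let $B'$ be $B$ without its first row and column, with $\det B'=1$ if $p=1$. There is a unique vector $(y_1,\ldots,y_p)$ such that
\[
y_1=1,\qquad\sum_kB_{jk}y_k=f\,\delta_{j1},\qquad f=\frac{\det B}{\det B'} .
\]
Geometrically, $f$ is the self linking number of the first component in the manifold obtained by surgery on the others. For $\mu\in\h$ put $\mu_j=y_j\mu$. These are the meridian holonomies of an abelian flat connection on the complement of this knot, and the holonomy along the knot is $f\mu$.

The function $G=q^{Q(H_1-\mu_1,\ldots,H_p-\mu_p)}$ is $\ell\Lambda$ periodic in each $H_j\in\mu_j+\Lambda$. So $GN$ is an element of $u_{\mu_1}\otimes\cdots\otimes u_{\mu_p}$. We close all the strands but the first:
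\[
z(\mu)=\Big(\id\otimes\int_{\mu_2}\otimes\cdots\otimes\int_{\mu_p}\Big)(GN)\ \in\ u_\mu .
\]
This element has degree zero and is continuous in $\mu$. At $\mu=0$ it is an element $z\in\cC$ with $\int z=\langle L;W\rangle$. We claim that for $\nu\in\Gamma$
\begin{equation}
z(\mu)=z_\nu(\mu)\,q^{-2f\mu\cdot H}\quad\mbox{on }V_{\nu+\mu},\label{eq:scalar}
\end{equation}
where $z_\nu(\mu)$ is a scalar.

To see this, note that conjugation by $q^Q$ is an automorphism $\psi$ of $U^{\otimes p}$. It fixes the Cartan generators. If $x^{(j)}$ is an element of degree $\beta$ placed in the $j$th factor, then
\begin{equation}
\psi(x^{(j)})=x^{(j)}\,q^{B_{jj}\beta^2+2\beta\cdot\sum_kB_{jk}H_k}.\label{eq:psi}
\end{equation}
Let $\Delta^{(p)}$ denote the diagonal action. The invariance of $J$ reads
\[
\psi^{-1}(\Delta^{(p)}x)\,N=N\,\Delta^{(p)}x .
\]
This holds in $U^{\otimes p}$, because the Verma modules separate the elements of $U$ (appendix 1). Conjugation by $G$ is given by (\ref{eq:psi}) with $H_k$ replaced by $H_k-\mu_k$. By the choice of the $\mu_k$ this changes nothing for $j>1$, and it gives a factor $q^{-2f\beta\cdot\mu}$ for $j=1$. Hence conjugation by $q^{2f\mu\cdot H_1}G$ is exactly $\psi$, and
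\[
Y=q^{2f\mu\cdot H_1}GN\ \in\ \mbox{End}(V_{\nu+\mu})\otimes u_{\mu_2}\otimes\cdots\otimes u_{\mu_p}
\]
commutes with the diagonal action of $U$.

Closing the last strand preserves this property. Indeed $\phi=\int_{\mu_p}$ satisfies $\phi(xx')=\phi(x's^2(x))$ up to the Koszul sign. In Sweedler's notation, with such signs understood,
\begin{align*}
(\id\otimes\phi)(Y)\,x&=(\id\otimes\phi)\big(Y(x_{(1)}\otimes x_{(2)}s(x_{(3)}))\big)\\
&=x_{(1)}\,(\id\otimes\phi)\big(Y(1\otimes s(x_{(3)})s^2(x_{(2)}))\big)=x\,(\id\otimes\phi)(Y).
\end{align*}
After $p-1$ such steps we find that $q^{2f\mu\cdot H}z(\mu)$ commutes with $U$ on $V_{\nu+\mu}$, which is (\ref{eq:scalar}). Reading the scalar on the highest vector shows that it is continuous in $\mu$, with $z_\nu(0)=\chi_\nu(z)$.

\subsection{Removing the regulator}

Insert (\ref{eq:scalar}) in (\ref{eq:traces}). Since $g=q^{2\varrho\cdot H}$, each supertrace is a character (\ref{eq:char}), and
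\[
\int_\mu z(\mu)=\sum_{\nu\in\Gamma}q^{2(\nu+\mu)\cdot(\varrho-f\mu)}\,\frac{P(\varrho-f\mu)}{P(\nu+\mu)}\,z_\nu(\mu).
\]
Take $\mu=\varepsilon\xi$ and let $\varepsilon\to0$. The left side tends to $\int z$. On the right the numerator is $(-f\varepsilon)^Dp_\varrho$ to leading order, and by (\ref{eq:max}) no denominator vanishes faster. So the limit can be taken term by term, and no derivative of $z_\nu$ enters. We obtain
\begin{equation}
\langle L;W\rangle=\left(\frac{\det B}{\det B'}\right)^{D}\Res(z),\label{eq:residue}
\end{equation}
where
\begin{equation}
\Res=(-1)^D\sum_{\nu\in\Gamma,\ o(\nu)=D}q^{2\nu\cdot\varrho}\,\frac{p_\varrho}{p_\nu}\,\chi_\nu\label{eq:Res}
\end{equation}
is a linear form on $\cC$ that does not depend on the link.

\section{Properties of the residue}

We now show that in both cases there is a constant $\kappa\neq0$ such that
\begin{equation}
\Res=\kappa\,\qtr_\Omega\quad\mbox{on }\cC,\label{eq:Omega}
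\end{equation}
where $\Omega$ is the surgery color of a semisimple theory.

\subsection{Lie algebras}

We treat case (B) together with $gl(r)=gl(r|0)$, $1\leq r<\ell$. In both, $D=|\Phi_0|$ and $\varrho=(1-\ell)\rho\in\Lambda$. In case (B) let $\cA$ be the set of $\lambda\in\Lambda$ such that $0<2\beta\cdot(\lambda+\rho)/\beta^2<\ell$ for all positive roots. For $gl(r)$ let $\cA$ be the set of Young diagrams with at most $r$ rows and $\ell-r$ columns. These weights lie in the fundamental alcove, so the simple $U$ module $L_\lambda$ of highest weight $\lambda\in\cA$ has Weyl's character \cite{L89,AP95}. The WRT color is
\begin{equation}
\Omega=\sum_{\lambda\in\cA}d_\lambda L_\lambda,\qquad
d_\lambda=\qtr_{L_\lambda}(1)=\prod_{\beta\in\Phi_0}\frac{\{\beta\cdot(\lambda+\rho)\}}{\{\beta\cdot\rho\}}\neq0 .\label{eq:kirby}
\end{equation}

For $\nu\in\Lambda$ the numerators in $P(\nu+\varepsilon\xi)$ equal $\{\ell\varepsilon\beta\cdot\xi\}$, independently of $\nu$. Put $d(\nu)=\prod_\beta\{\beta\cdot\nu\}/\{\beta\cdot\rho\}$. This equals $p_\varrho/p_\nu$ when $o(\nu)=D$, and it vanishes otherwise. Hence
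\[
\Res=(-1)^D\sum_{\nu\in\Gamma}q^{2\nu\cdot\rho}\,d(\nu)\,\chi_\nu .
\]
Under ${\cal W}$ the function $d$ is alternating, while $\chi_\nu$ is invariant by (\ref{eq:weyl}). Averaging over ${\cal W}$ and using the Weyl denominator formula gives
\[
\Res=\frac{\kappa}{|{\cal W}|}\sum_{\nu\in\Gamma}d(\nu)^2\chi_\nu,\qquad
\kappa=(-1)^D\prod_{\beta\in\Phi_0}\{\beta\cdot\rho\}\neq0 .
\]
The classes with $d(\nu)\neq0$ form free ${\cal W}$ orbits, each containing exactly one $\lambda+\varrho$ with $\lambda\in\cA$. In case (B) this is because ${\cal W}\ltimes\ell\Lambda$ permutes the alcoves simply transitively. For $gl(r)$ it is because the sets $\{\lambda_i+r-i:1\leq i\leq r\}$ are the $r$ element subsets of $\{0,\ldots,\ell-1\}$. So $\Res=\kappa\sum_\cA d_\lambda^2\chi_{\lambda+\varrho}$, which is (\ref{eq:Omega}).

\subsection{$gl(m|n)$}

Here we identify (\ref{eq:Res}) by comparison with $gl(r)$, where $r$ is the residue of $m-n$ modulo $\ell$. Let $V$ be the vector representation, with weights $\epsilon_i$. Its braiding $\check R$ satisfies the familiar relations (see for instance \cite{QS19})
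\begin{equation}
\check R-\check R^{-1}=\{1\},\qquad\theta|_V=q^{m-n},\qquad\qtr_V(1)=\{m-n\}/\{1\}.\label{eq:homfly}
\end{equation}
They determine the invariant of any link colored by $V$, which is the framed HOMFLY polynomial. They depend on $m$ and $n$ only through $r$.

For $j<\ell$ the $q$ antisymmetrizer on $j$ strands is well defined. It is a linear combination of braids whose coefficients depend only on $q$. Its image in $V^{\otimes j}$ is the exterior power $\bigwedge^jV$, which has the classical character. To a polynomial $\varphi(e_1,\ldots,e_{\ell-1})$ we associate the color obtained by substituting $\bigwedge^jV$ for $e_j$, and we call this color $\varphi$ as well. Cabling reduces such colors to $V$, so by (\ref{eq:homfly})
\begin{equation}
\langle W\rangle_{gl(m|n)}=\langle W\rangle_{gl(r)}\quad\mbox{if $W$ is colored by polynomials.}\label{eq:transfer}
\end{equation}
For $r=0$ the right side is computed with $V=0$.

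For $gl(r)$ the character of $L_\lambda$ is a Schur function, hence a polynomial in $e_1,\ldots,e_r$. So the color (\ref{eq:kirby}) has the same quantum trace as a polynomial, which we again call $\Omega$. For $r=0$ we put $\Omega=1$. This polynomial defines the color $\Omega$ for $gl(m|n)$.

By section 2.3, both $\Res$ and $\qtr_\Omega$ are linear combinations of characters $\chi_c$ labelled by cores. By (\ref{eq:eigen})
\[
\sum_{j=0}^{\ell-1}t^j\chi_c(C_{e_j})\equiv\frac{\prod_{i\leq m}(1+tx_i)}{\prod_{i>m}(1+tx_i)}
=\prod_\zeta(1+t\zeta)^{c_\zeta}\pmod{t^\ell},
\]
with $e_0=1$. The logarithm of this series gives $\sum_\zeta c_\zeta\zeta^j$ for $1\leq j<\ell$. For $j=0$ the sum is $m-n$. These $\ell$ numbers determine $c$ by Fourier inversion. Since $\varphi\mapsto C_\varphi$ is multiplicative, every function on the finite set of cores has the form $c\mapsto\chi_c(C_\varphi)$. Moreover $\chi_c(\theta)\neq0$. It is therefore enough to prove (\ref{eq:Omega}) on the elements $\theta C_\varphi$.

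Now $\int\theta C_\varphi$ is the evaluation of an unknot of framing $+1$ with a meridian colored by $\varphi$. Formula (\ref{eq:residue}) applies to it with $B=(1)$. We can also slide the meridian off the unknot, after which it has framing $-1$. Hence
\begin{equation}
\Res(\theta C_\varphi)=\int\theta C_\varphi=\Big(\int\theta\Big)\,\qtr_\varphi(\theta^{-1}).\label{eq:blow}
\end{equation}
Apply this first to $gl(r)$, where (\ref{eq:Omega}) is already known. We find
\begin{equation}
\qtr_\Omega(\theta C_\varphi)=\qtr_\Omega(\theta)\,\qtr_\varphi(\theta^{-1}),\qquad\qtr_\Omega(\theta)\neq0 .\label{eq:blow2}
\end{equation}
For $r=0$ this is obvious. The three quantities in (\ref{eq:blow2}) are invariants of links colored by polynomials. By (\ref{eq:transfer}) the same relation holds for $gl(m|n)$. Comparing it with (\ref{eq:blow}) proves (\ref{eq:Omega}), with $\kappa=\int\theta/\qtr_\Omega(\theta)\neq0$.

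\subsection{An example}

The coefficients in (\ref{eq:Res}) depend on the direction $\xi$, whereas (\ref{eq:Omega}) does not. The cancellation can be seen directly for $gl(2|1)$, where $D=2$ and $r=1$. Here $q^{2\nu\cdot\varrho}=x_3/x_2$. Put $\xi_i=(\epsilon_i-\epsilon_3)\cdot\xi$, and drop a common factor from the $p_\nu$, so that $p_\varrho=\ell(\xi_1-\xi_2)\xi_2$. The triples $(x_1,x_2,x_3)$ whose core is the single point $\zeta$ are $(\zeta,x,x)$ and $(x,\zeta,x)$ with $x\neq\zeta$, and $(\zeta,\zeta,\zeta)$. In that order they contribute
\[
p_\varrho\left[\frac{\ell-1}{\ell(\xi_1-\xi_2)\xi_2}+\frac{1}{\ell(\xi_1-\xi_2)\xi_1}+\frac1{\ell\xi_1\xi_2}\right]=\ell .
\]
All $\ell$ such cores receive the same weight, as they should for the abelian theory $gl(1)$.

\section{3-Manifold Invariants}

\subsection{The surgery formula}

Let $L_\Omega$ denote $L$ with every component turned into a Wilson line of color $\Omega$. We claim that for {\em every} framed link $L$ and all Wilson lines $W$
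\begin{equation}
\langle L;W\rangle=\kappa^p\,(\det B)^D\,\langle L_\Omega\cup W\rangle .\label{eq:surgery}
\end{equation}

Suppose first that $B$ is positive definite. Write $L=K\cup L'$, where $K$ is the first component. Closing the open strand of section 3.3 with $\qtr_\Omega$ makes $K$ a Wilson line. So (\ref{eq:residue}) and (\ref{eq:Omega}) give
\[
\langle L;W\rangle=\kappa\left(\frac{\det B}{\det B'}\right)^D\langle L';K_\Omega\cup W\rangle .
\]
The linking matrix $B'$ of $L'$ is again positive definite, and (\ref{eq:surgery}) follows by induction on $p$.

For a general link, add $\ell j$ to every framing, where $j\geq0$ is an integer. This multiplies each tensor factor of $J_0$ by $\theta^{\ell j}$. We saw in section 2.3 that $\theta^\ell-1$ annihilates all simple modules, so it is nilpotent. The left side of (\ref{eq:surgery}) is therefore a polynomial in $j$. On the right, $\langle L_\Omega\cup W\rangle$ does not depend on $j$, because quantum traces see only composition factors. So the right side is a polynomial in $j$ too. The two polynomials agree for all large $j$, where the linking matrix is positive definite. Hence they agree at $j=0$, and (\ref{eq:surgery}) is proved.

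For the unknots of framing $\pm1$, formula (\ref{eq:surgery}) reads
\[
\int\theta^{\pm1}=(\pm1)^D\kappa\,\qtr_\Omega(\theta^{\pm1}).
\]
In particular the normalized semisimple invariant
\[
\tau(M,W)=\frac{\langle L_\Omega\cup W\rangle}{\qtr_\Omega(\theta)^{b_+}\,\qtr_\Omega(\theta^{-1})^{b_-}}
\]
is defined. We have $(-1)^{b_-}\det B=\cO(M)$, and $p=b_++b_-$ unless this number is zero. Also $D>0$, except for the abelian algebras $gl(1|0)$ and $gl(0|1)$, which we now leave aside. Substituting in (\ref{eq:Z}) we obtain
\begin{equation}
Z(M,W)=\cO(M)^D\,\tau(M,W).\label{eq:final}
\end{equation}

In case (B), $\tau$ is by definition the WRT invariant with colors in the root lattice, and we have (\ref{eq:mainB}). In case (A), (\ref{eq:transfer}) shows that $\tau(M,W)$ is the WRT invariant of $gl(r)$ whenever $W$ is colored by polynomials. For empty $W$ this is (\ref{eq:mainA}).

\subsection{Examples}

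Some special cases of (\ref{eq:final}) are collected in the following table.
\[
\begin{array}{l|c|c}
\mbox{algebra}&D&\tau(M)\\ \hline
gl(n|n)&n^2&1\\
gl(n+1|n)&n(n+1)&\tau_{gl(1)}(M)\\
gl(n+r|n),\ 0\leq r<\ell&n(n+r)+r(r-1)/2&\tau_{gl(r)}(M)\\
gl(m|n),\ m\equiv n\bmod\ell&\big(m^2+n^2-(m-n)^2/\ell\big)/2&1\\
sl_n,\ n\leq\ell&n(n-1)/2&\tau_{sl_n}(M)
\end{array}
\]
In the first line the invariant does not depend on the level, as was observed for $n=1$ in \cite{RS93}. In the second line $\tau_{gl(1)}$ is the normalized Gauss sum $\sum_{x\in({\mathbb Z}/\ell)^p}q^{x^TBx}$ of \cite{MOO92}. So the Hennings invariant of $gl(n+1|n)$ is determined by the linking matrix. On integral homology spheres the invariant of $gl(m|n)$ depends only on $m-n$ modulo $\ell$.

\section{$S$ and $T$ matrices}

We regard elements of $\cC$ as states on the torus. A solid torus with a Wilson line $X$ along its core gives the state $C_X$. Set
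\[
Tz=\theta z,\qquad Sz=\kappa^{-1}\Big(\id\otimes\int\Big)\big((1\otimes z)R_{21}R_{12}\big),\qquad
\langle z|z'\rangle=\int zz' .
\]
Up to normalization and orientation conventions these are the modular transformations of \cite{LM94}. Both are symmetric for the scalar product; for $S$ this is the symmetry of the Hopf link. Consider case (A). Let ${\cal H}$ be the smallest subspace that contains all the $C_\varphi$ and is stable under $S$ and $T$. Let ${\cal H}_0\subset{\cal H}$ be the subspace of states orthogonal to all of ${\cal H}$.

We compare ${\cal H}$ with two simpler spaces. The first is the Verlinde space ${\cal V}$ of $gl(r)$, that is the space of functions on $\cA$, of dimension $\binom\ell r$. It carries $\langle z|z'\rangle=\sum d_\lambda^2z(\lambda)z'(\lambda)$ and
\[
(\bar Tz)(\lambda)=q^{\lambda\cdot(\lambda+2\rho)}z(\lambda),\qquad
(\bar Sz)(\lambda)=\sum_{\lambda'\in\cA}d_{\lambda'}\,\chi_{\lambda+\varrho}(C_{L_{\lambda'}})\,z(\lambda').
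\]
The functions $\bar C_\varphi(\lambda)=\chi_{\lambda+\varrho}(C_\varphi)$ span ${\cal V}$ by section 4.2, since distinct diagrams have distinct cores. The second space is ${\mathbb C}^2$, with a basis $v_0,v_1$ of null vectors such that $\langle v_0|v_1\rangle=1$, and with
\[
T_0v_0=v_0+v_1,\quad T_0v_1=v_1,\qquad S_0v_0=-v_1,\quad S_0v_1=v_0 .
\]
In both spaces the scalar product is nondegenerate and the two operators are symmetric.

Take for $L$ a chain of unknots with framings $a_1,\ldots,a_p$. Take for $W$ a meridian colored $\varphi$ around the first and a meridian colored $\varphi'$ around the last. The three term recursion for the tridiagonal determinant gives $\det B=\langle v_0|T_0^{a_p}S_0\cdots S_0T_0^{a_1}v_0\rangle$. So (\ref{eq:surgery}) and (\ref{eq:transfer}) become
\[
\langle C_{\varphi'}|T^{a_p}S\cdots ST^{a_1}C_\varphi\rangle=\kappa\,
\langle v_0|T_0^{a_p}S_0\cdots S_0T_0^{a_1}v_0\rangle^D\,
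\langle\bar C_{\varphi'}|\bar T^{a_p}\bar S\cdots\bar S\bar T^{a_1}\bar C_\varphi\rangle .
\]
Apply arbitrary words in $S$ and $T$ to the states $C_\varphi$, and the same words to the vectors $v_0^D\otimes\bar C_\varphi$ of $\mbox{Sym}^D{\mathbb C}^2\otimes{\cal V}$. The last formula says that the two families have the same scalar products, up to the factor $\kappa$. The second family spans the tensor product, because $\bar T^\ell=1$ and the vectors $(v_0+\ell jv_1)^D$, $j\geq0$, span $\mbox{Sym}^D{\mathbb C}^2$. Hence a linear combination in the first family lies in ${\cal H}_0$ exactly when its counterpart in the second vanishes. We conclude that
\begin{equation}
{\cal H}/{\cal H}_0\simeq\mbox{Sym}^D{\mathbb C}^2\otimes{\cal V},\qquad
S=\mbox{Sym}^DS_0\otimes\bar S,\qquad T=\mbox{Sym}^DT_0\otimes\bar T .\label{eq:modular}
\end{equation}
This space has dimension $(D+1)\binom\ell r$, and every Jordan block of $T$ on it has size $D+1$.

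The proof carries over to case (B) when $\ell$ is prime to the determinant of the Cartan matrix, with arbitrary integral modules in place of the colors $\varphi$. Indeed $\nu\mapsto q^{2\nu}$ then embeds $\Lambda/\ell\Lambda$ in the adjoint torus. The characters of the Weyl modules separate its ${\cal W}$ orbits, so the functions $\bar C_X$ again span ${\cal V}$.

For $gl(1|1)$, (\ref{eq:modular}) is up to rescaling the pair of two by two matrices with which lens spaces are computed in section 6.2 of \cite{RS93}. For $sl_2$ a factor ${\mathbb C}^2\otimes{\cal V}$ goes back to Kerler \cite{K95}. In higher rank, the modular action on the Higman ideal of the center has recently been determined for simply laced algebras \cite{CQW26}. That action has finite image, whereas (\ref{eq:modular}) describes a part on which $T$ has infinite order.

\section{Conclusion}

The order of the first homology group found in \cite{RS93} is the first instance of a general rule. For $gl(m|n)$ and for simple Lie algebras, the Hennings invariant is a semisimple invariant multiplied by $\cO(M)^D$. The exponent $D$ is the order to which the quantum dimension of a Verma module vanishes.

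Several questions are left open. We have treated only roots of unity of odd order, and neither the orthosymplectic nor the exceptional superalgebras. All our statements concern quantum groups, and we have not derived (\ref{eq:modular}) from the characters of the $U(m,n)$ WZW model. Finally, $Z(M,W)$ vanishes when $H_1(M)$ is infinite. The renormalized invariants of \cite{CGP14,DGP20} can be nonzero in that situation, and (\ref{eq:final}) does not determine them.

\bigskip

{\bf Appendix 1}

\medskip

This appendix proves the properties of $t_\mu$ stated in section 3.1. Statements of this kind are known \cite{BBG21,DGP20,GHP20}, and the zeros of the function $A$ below are given by \cite{HY10}. We include a direct argument that covers our two cases at once.

We begin with cyclicity. Define $\partial_i:U^+\to U^+$ by requiring that $\Delta b$ contain the term $E_i\otimes K_{\alpha_i}\partial_ib$. For $b$ of degree $\beta$
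\[
\partial_i(bb')=(\partial_ib)b'+\omega(\beta)\,b\,\partial_ib',\qquad\omega(\beta)=(-1)^{|i||\beta|}q^{-\alpha_i\cdot\beta}.
\]
Put $b=\partial_i\E$. Applying $\partial_i$ to $E_i\E=0$ and to $\E E_i=0$ gives
\[
\E+\omega(\alpha_i)E_ib=0,\qquad bE_i+\omega(\sigma)\E=0 .
\]
So $b\neq0$ and $bE_i=\omega(\sigma+\alpha_i)E_ib$. By (\ref{eq:rho}) the factor is $(-1)^{|i||b|}$. By (ii) the component of $U^+$ of degree $\sigma-\alpha_i$ is a line, so it is spanned by $b$.

Now let $x=b^+b^-\pi$, with $b^\pm\in U^\pm$ homogeneous and $\pi$ one of the projectors. In $xE_i$ move $E_i$ to the left of $b^-$. This shifts the projector, which does not affect $t_\mu$. It also produces commutator terms in which $b^-$ is shortened, and $t_\mu$ vanishes on those. Thus $t_\mu(E_ix)$ and $t_\mu(xE_i)$ are both zero unless $b^+\in{\mathbb C}b$ and $b^-\in{\mathbb C}\F$. In that case they differ by the sign $(-1)^{|i||x|}$. The argument for $F_i$ is the same, with $U^+$ and $U^-$ exchanged. For $K_\gamma$ it suffices that $t_\mu$ is supported in degree zero. So $t_\mu$ vanishes on graded commutators.

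Next define $A(\nu)$ by $\E\F v=A(\nu)v$ in $V_\nu$. This is a Laurent polynomial in the $q^{\alpha_i\cdot\nu}$. It is not identically zero, because the coefficient of $q^{\sigma\cdot\nu}$ is a nonzero multiple of the pairing of $\E$ with $\F$. By (iii) every nonzero submodule of $V_\nu$ contains $\F v$. Hence $V_\nu$ is simple when $A(\nu)\neq0$.

Take $\mu$ such that $A(\nu+\mu)\neq0$ for all $\nu\in\Gamma$. The $V_{\nu+\mu}$ are pairwise inequivalent $u_\mu$ modules, since the $K_\gamma$ distinguish their lowest vectors. Counting dimensions gives $u_\mu\simeq\bigoplus_\Gamma\mbox{End}\,V_{\nu+\mu}$. Such $\mu$ are dense, so the Verma modules separate the elements of $U$, and their tensor products separate those of $U^{\otimes p}$. Being cyclic, $t_\mu$ is a linear combination of the supertraces on the $V_{\nu+\mu}$. The element $\E\F$ kills all weight spaces of a Verma module but the highest. Evaluating on the $\E\F\pi$ therefore gives
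\begin{equation}
t_\mu=\sum_{\nu\in\Gamma}\frac{\Str_{V_{\nu+\mu}}}{A(\nu+\mu)} .\label{eq:tA}
\end{equation}

It remains to show that $A$ is proportional to $P$. Let $\eta\in\h$. Twice any weight of $V_\eta$ lies in $2\eta+\Lambda$, so $C_{V_\eta}=q^{2\eta\cdot H}N_\eta$ with $N_\eta\in U$. We compute $t_\mu(N_\eta)$ in two ways. By the definition of $t_\mu$, only the term of $R_{21}R_{12}$ proportional to
\[
q^{H\otimes H}(\F\otimes\E)\,q^{H\otimes H}(\E\otimes\F)
\]
contributes. In the trace over $V_\eta$ this term sees only the highest vector, of weight $\eta+\sigma/2$. If the first factor has weight $\gamma$, the two Cartan factors and $g$ give $q$ to the power
\[
(\gamma+\sigma)\cdot(\eta-\sigma/2)+\gamma\cdot(\eta+\sigma/2)-\sigma\cdot(\eta+\sigma/2)=2\gamma\cdot\eta-\sigma^2 .
\]
The corresponding term of $N_\eta$ is thus a fixed nonzero multiple of $A(\eta)\F\E$. Hence $t_\mu(N_\eta)=c_0A(\eta)$, where $c_0\neq0$ does not depend on $\eta$.

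On the other hand (\ref{eq:eigen}) and (\ref{eq:char}) give, for any $\nu$,
\[
\Str_{V_\nu}N_\eta=q^{2\nu\cdot\eta}P(\nu)\,\Str_{V_\nu}q^{-2\eta\cdot H}=P(\nu)P(-\eta).
\]
Inserting this in (\ref{eq:tA}) we find
\[
c_0A(\eta)=P(-\eta)\sum_{\nu\in\Gamma}\frac{P(\nu+\mu)}{A(\nu+\mu)} .
\]
The sum does not depend on $\eta$, so $A$ is a nonzero constant multiple of $P$. We rescale $\E$ so that $A=P$. Then (\ref{eq:tA}) is (\ref{eq:traces}).

\bigskip

{\bf Appendix 2}

\medskip

Hennings' theorem \cite{H96,KR95} starts from a finite dimensional ribbon Hopf algebra with an integral of the form $\int x=t(gx)$, where $t$ is cyclic and invariant under the antipode. It states that $\langle L;W\rangle$ is independent of the orientation of $L$ and invariant under isotopy and handle slides (see \cite{DGP18} for Wilson lines). If moreover $\int\theta^{\pm1}\neq0$, then (\ref{eq:Z}) is a topological invariant. For superalgebras the proof is the same with Koszul signs; compare \cite{Ha18}. We check these hypotheses for $u$ and $t=t_0$. Cyclicity was proved in appendix 1.

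The function $q^{H\otimes H}$ is periodic on $\Lambda\times\Lambda$, so $R$ lies in $u\otimes u$. The ribbon condition says that a positive curl has the same value whether it is closed on the right, with $g$, or on the left, with $g^{-1}$. As in \cite{GP18} we test it on Verma modules. By (\ref{eq:J}) both curls have the form $q^{H\cdot H}$ times an element of $U$. The first acts on $V_\nu$ by $q^{\nu^2-\varrho^2}$. The second, read on the lowest vector, acts by $q^{(\nu+\varrho)^2-2\varrho\cdot(\nu+\varrho)}$, which is the same number. Since the Verma modules separate the elements of $U$, the two curls are equal.

For the integral property, take $x=b^+b^-K_\gamma$ with $b^\pm\in U^\pm$ homogeneous. The second tensor factor of $\Delta x$ reaches top degree in both $U^+$ and $U^-$ only if $x$ does, and the corresponding term is $K_{\gamma-\sigma}\otimes x$. Also $t_0(x)=0$ unless $K_\gamma=1$ in $u$. Hence $(\id\otimes t_0)\Delta x=t_0(x)\,g$, which is equivalent to $(\id\otimes\int)\Delta x=(\int x)\,1$.

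For generic $\nu$ the dual of $V_\nu$ is $V_{-\nu}$, with its parity shifted by $|\Phi_1|$. Since $P(-\nu)=(-1)^{|\Phi_1|}P(\nu)$, formula (\ref{eq:traces}) gives $t_\mu\circ s=t_{-\mu}$ on $U$ for generic $\mu$. By continuity $t_0\circ s=t_0$.

Finally, $\theta^{\pm1}$ comes from a diagram with one crossing. Only the term $\E\otimes\F$ of $\Theta$ contributes to its integral. Therefore $\int\theta^{\pm1}$ is a nonzero multiple of
\[
\sum_{\gamma\in\Lambda/\ell\Lambda}q^{\pm\gamma^2+\gamma_\pm\cdot\gamma}
\]
for some $\gamma_\pm\in\Lambda$. As $\ell$ is odd, the linear term can be removed by completing the square. The squared modulus of the remaining Gauss sum is $|\Lambda/\ell\Lambda|$ times the order of the radical of the scalar product modulo $\ell$. It is not zero.

\begin{thebibliography}{99}

\bibitem{RS93} L. Rozansky, H. Saleur, $S$ and $T$ matrices for the super $U(1,1)$ WZW model. Application to surgery and 3-manifolds invariants based on the Alexander Conway polynomial, Nucl. Phys. B389 (1993) 365.

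\bibitem{RS94} L. Rozansky, H. Saleur, Reidemeister torsion, the Alexander polynomial and $U(1,1)$ Chern-Simons theory, J. Geom. Phys. 13 (1994) 105.

\bibitem{M15} V. Mikhaylov, Analytic torsion, 3d mirror symmetry and supergroup Chern-Simons theories, arXiv:1505.03130.

\bibitem{K03} T. Kerler, Homology TQFT's and the Alexander-Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory, arXiv:math/0008204.

\bibitem{AGPS18} N. Aghaei, A. Gainutdinov, M. Pawelkiewicz, V. Schomerus, Combinatorial quantisation of $GL(1|1)$ Chern-Simons theory I: the torus, arXiv:1811.09123.

\bibitem{GY22} N. Geer, M. Young, Three dimensional topological quantum field theory from $U_q(gl(1|1))$ and $U(1|1)$ Chern-Simons theory, arXiv:2210.04286.

\bibitem{Ha18} N. P. Ha, A Hennings type invariant of 3-manifolds from a topological Hopf superalgebra, arXiv:1806.08277.

\bibitem{AGP20} C. Anghel, N. Geer, B. Patureau-Mirand, Relative (pre)-modular categories from special linear Lie superalgebras, arXiv:2010.13759.

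\bibitem{H96} M. Hennings, Invariants of links and 3-manifolds obtained from Hopf algebras, J. London Math. Soc. 54 (1996) 594.

\bibitem{KR95} L. Kauffman, D. Radford, Invariants of 3-manifolds derived from finite dimensional Hopf algebras, J. Knot Theory Ramif. 4 (1995) 131.

\bibitem{W89} E. Witten, Quantum field theory and the Jones polynomial, Comm. Math. Phys. 121 (1989) 351.

\bibitem{RT91} N. Reshetikhin, V. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, Invent. Math. 103 (1991) 547.

\bibitem{K96} T. Kerler, Genealogy of nonperturbative quantum-invariants of 3-manifolds: the surgical family, arXiv:q-alg/9601021.

\bibitem{CKS09} Q. Chen, S. Kuppum, P. Srinivasan, On the relation between the WRT invariant and the Hennings invariant, arXiv:0709.2318.

\bibitem{CYZ12} Q. Chen, C.-C. Yu, Y. Zhang, Quantum invariants of 3-manifolds associated to restricted quantum groups, arXiv:1002.3835.

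\bibitem{CDGS17} W. Cheong, A. Doser, M. Gray, S. Sawin, Relationship of the Hennings and Chern-Simons invariants for higher rank quantum groups, arXiv:1701.01423.

\bibitem{Le03} T. Le, Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion, Topology Appl. 127 (2003) 125.

\bibitem{CGP14} F. Costantino, N. Geer, B. Patureau-Mirand, Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories, J. Topology 7 (2014) 1005.

\bibitem{CGP15} F. Costantino, N. Geer, B. Patureau-Mirand, Relations between Witten-Reshetikhin-Turaev and nonsemisimple $sl(2)$ 3-manifold invariants, Algebr. Geom. Topol. 15 (2015) 1363.

\bibitem{BBG21} A. Beliakova, C. Blanchet, A. Gainutdinov, Modified trace is a symmetrised integral, Selecta Math. 27 (2021) 31.

\bibitem{DGP20} M. De Renzi, N. Geer, B. Patureau-Mirand, Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups, Algebr. Geom. Topol. 20 (2020) 3377.

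\bibitem{GHP20} N. Geer, N. P. Ha, B. Patureau-Mirand, Modified graded Hennings invariants from unrolled quantum groups and modified integral, arXiv:2006.12050.

\bibitem{L93} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser (1993).

\bibitem{Y94} H. Yamane, Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices, Publ. RIMS 30 (1994) 15.

\bibitem{He10} I. Heckenberger, Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type, J. Algebra 323 (2010) 2130.

\bibitem{L90} G. Lusztig, Quantum groups at roots of 1, Geom. Dedicata 35 (1990) 89.

\bibitem{AA17} N. Andruskiewitsch, I. Angiono, On finite dimensional Nichols algebras of diagonal type, Bull. Math. Sci. 7 (2017) 353.

\bibitem{AG99} N. Andruskiewitsch, M. Gra\~na, Braided Hopf algebras over non-abelian finite groups, Bol. Acad. Nac. Cienc. (C\'ordoba) 63 (1999) 45.

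\bibitem{L89} G. Lusztig, Modular representations and quantum groups, Contemp. Math. 82 (1989) 59.

\bibitem{AP95} H. Andersen, J. Paradowski, Fusion categories arising from semisimple Lie algebras, Comm. Math. Phys. 169 (1995) 563.

\bibitem{QS19} H. Queffelec, A. Sartori, Mixed quantum skew Howe duality and link invariants of type A, J. Pure Appl. Algebra 223 (2019) 2733.

\bibitem{MOO92} H. Murakami, T. Ohtsuki, M. Okada, Invariants of three-manifolds derived from linking matrices of framed links, Osaka J. Math. 29 (1992) 545.

\bibitem{LM94} V. Lyubashenko, S. Majid, Braided groups and quantum Fourier transform, J. Algebra 166 (1994) 506.

\bibitem{K95} T. Kerler, Mapping class group actions on quantum doubles, Comm. Math. Phys. 168 (1995) 353.

\bibitem{CQW26} L. Chang, Y. Qi, Y. Wang, The Higman ideal as a Weil representation, arXiv:2612.49939.

\bibitem{HY10} I. Heckenberger, H. Yamane, Drinfel'd doubles and Shapovalov determinants, Rev. Un. Mat. Argentina 51 (2010) 107.

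\bibitem{DGP18} M. De Renzi, N. Geer, B. Patureau-Mirand, Renormalized Hennings invariants and 2+1-TQFTs, arXiv:1707.08044.

\bibitem{GP18} N. Geer, B. Patureau-Mirand, The trace on projective representations of quantum groups, Lett. Math. Phys. 108 (2018) 117.

\end{thebibliography}

\end{document}
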